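\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PMR}{\textsc{Perfect Matching Reconfiguration}}
\newcommand{\Ms}{M_{\mathrm s}}
\newcommand{\Mt}{M_{\mathrm t}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\st}[1]{\mathsf{#1}}

\title{Perfect Matching Reconfiguration in Planar Graphs\\ and Three-Dimensional Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\PMR{} asks whether two perfect matchings of a graph are joined by a sequence of flips along alternating $4$-cycles. Bonamy et al.\ showed that it is PSPACE-complete for bipartite graphs of maximum degree five and bounded bandwidth. We strengthen their theorem to induced subgraphs of the $n\times c\times 2$ grid, that is, to domino tilings of regions with two floors and constant width. We also prove PSPACE-completeness for planar graphs of maximum degree five and bounded bandwidth. We then show that five is the exact threshold in both settings: at maximum degree four, the problem is solvable in polynomial time for planar graphs and for induced subgraphs of $\Z^3$. It is also solvable in polynomial time for bipartite planar graphs of any degree.
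\end{abstract}

\section{Introduction}

In a reconfiguration problem, the solutions of a combinatorial problem are the vertices of a graph whose edges represent elementary changes. The task is to decide whether two given solutions lie in the same component. This question underlies local search and sampling by Markov chains, and it can be hard even when finding one solution is easy; see the survey~\cite{Nishimura}.

\subsection{The problem}

The smallest possible change of a perfect matching is a \emph{flip}, which replaces two edges $ab,cd$ by two edges $bc,da$.
\begin{quote}
\PMR\\
\textbf{Input:} A graph $G$ with perfect matchings $\Ms$ and $\Mt$.\\
\textbf{Question:} Can $\Mt$ be reached from $\Ms$ by flips?
\end{quote}
Bonamy, Bousquet, Heinrich, Ito, Kobayashi, Mary, M\"uhlenthaler and Wasa~\cite{Bonamy} proved that the problem is PSPACE-complete for bipartite graphs of maximum degree five and bounded bandwidth. They gave polynomial-time algorithms for outerplanar graphs, cographs and strongly orderable graphs. Their reduction does not preserve planarity. We know of no later strengthening of their hardness theorem, and of no result that settles the planar case.

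\subsection{Related work}

\paragraph{Planar graphs.}
Height functions describe the flip components of domino tilings of plane regions~\cite{Thurston,STCR}, and more generally the effect of flipping faces in bipartite plane graphs~\cite{Propp}. Our problem also allows $4$-cycles that are not faces. For some non-bipartite families, one knows cycle lengths that suffice to connect all perfect matchings~\cite{KR,Boskovic}.

\paragraph{Dominoes in three dimensions.}
Perfect matchings of induced subgraphs of $\Z^3$ are domino tilings. Milet and Saldanha~\cite{MS} found a flip invariant for regions with two floors. Freire et al.~\cite{FKMS} characterized flip connectivity up to refinement of the tilings. Klivans and Saldanha~\cite[Question~3.1]{KS} ask when one tiling can be turned into another by local moves. Pak and Yang~\cite{PY} proved hardness results for existence and counting problems.

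\paragraph{Other variants.}
There is also work on flips along cycles of any length~\cite{IKKKO}, on matchings that miss one vertex~\cite{Dorfer}, and on graphs of large minimum degree~\cite{KL}.

\subsection{Our results}

Theorems~\ref{thm:hard} and~\ref{thm:easy} give the following classification, where $\Delta$ is the bound on the degree.
\begin{center}
\begin{tabular}{l|c|c}
 & $\Delta\le4$ & $\Delta\ge5$\\\hline
induced subgraphs of $\Z^3$ & P & PSPACE-complete\\
planar graphs & P & PSPACE-complete\\
bipartite planar graphs & P & P
\end{tabular}
\end{center}
Both hardness results hold for bounded bandwidth. The first holds for regions with two floors and constant width $c$. Such graphs are bipartite, have maximum degree at most five, and have bandwidth at most $2c$, so this result contains the main theorem of~\cite{Bonamy}. Unless $\mathrm P=\mathrm{PSPACE}$, neither the number of floors nor the degree bounds can be lowered, and the problem is not hard for graphs that are both planar and bipartite. We do not settle arbitrary graphs of maximum degree four.

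The proof of the lemma marked $(\ast)$ is in the appendix.

\subsection{Notation}

Graphs are finite and simple, and matchings are perfect unless we say otherwise. A \emph{square} is a $4$-cycle $(a,b,c,d)$, possibly with chords. It is \emph{alternating} for a matching that contains two of its edges. Flips of vertex-disjoint squares commute. We write $M\sim N$, and call $N$ \emph{reachable} from $M$, if flips lead from $M$ to $N$. An edge is reachable from $M$ if it lies in a reachable matching.

\section{PSPACE-completeness}

\begin{theorem}\label{thm:hard}
There is a constant $c$ such that \PMR{} is PSPACE-complete for
\begin{enumerate}
\item[(a)] planar graphs of maximum degree five and bandwidth at most $c$;
\item[(b)] induced subgraphs of $\Z\times\{1,\dots,c\}\times\{0,1\}$.
\end{enumerate}
\end{theorem}

Membership in PSPACE follows from Savitch's theorem. Like~\cite{Bonamy}, we reduce from nondeterministic constraint logic (NCL)~\cite{HD}.

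\paragraph{Nondeterministic constraint logic.}
A \emph{machine} is a cubic graph with edge weights. Each vertex is an \textsc{and} vertex, with incident weights $2,1,1$, or an \textsc{or} vertex, with incident weights $2,2,2$. A \emph{configuration} is an orientation in which every vertex has incoming weight at least two. NCL asks whether two configurations are joined by a sequence of configurations, one edge being reversed at a time. We use two known facts.
\begin{enumerate}
\item[(F1)] NCL is PSPACE-complete for planar machines of bandwidth at most some constant~\cite{Zanden}.
\item[(F2)] In a drawing of a machine, a crossing of two edges can be replaced by a plane \textsc{and}/\textsc{or} gadget of constant size, giving an equivalent instance (\cite{HD}; see also~\cite[Section~2.2]{Zanden}).
\end{enumerate}

\paragraph{Wires.}
Start with an edge $e_0$. For $i=1,\dots,m$, add two new vertices that form a square $Q_i$ with $e_{i-1}$, and let $e_i$ be one of the two edges of $Q_i$ adjacent to $e_{i-1}$. The resulting bipartite graph is a \emph{wire} with \emph{ends} $e_0$ and $e_m$.

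A matching of the wire either pairs the two newest vertices, or arises by flipping $Q_m$ in such a matching that contains $e_{m-1}$. By induction there are exactly $m+1$ matchings, which we call \emph{positions}. Position $j$ contains $e_j$ and no other $e_i$. Positions $i<j$ differ on a cycle of length $2(j-i)+2$, so flips join exactly the consecutive positions.

The wire is a \emph{zigzag} if $e_0,\dots,e_m$ form a path $v_0v_1\dots v_{m+1}$, its \emph{spine}. We then write $Q_i=(v_{i-1},v_i,v_{i+1},c_i)$.

\paragraph{Gadgets.}
A \emph{gadget} is a graph with three distinguished edges, its \emph{ports}, which do not form a triangle. A \emph{network} is obtained from disjoint gadgets and wires, its \emph{parts}, by gluing each end of each wire to a different port. Some ports may stay free. A \emph{state} $\sigma$ consists of a matching of every part, such that each glued edge lies in the matching of at least one of its two parts. Let $M(\sigma)$ be the multiset union of these matchings, minus one copy of each glued edge.

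\begin{lemma}\label{lem:glue}
The map $\sigma\mapsto M(\sigma)$ is an injection into the matchings of the network. States that differ by a flip in one part are mapped to matchings that differ by that flip. If the two ends of each wire are at distance at least four in the wire, then every flip of $M(\sigma)$ arises in this way.
\end{lemma}
\begin{proof}
A vertex on $k$ glued edges lies in $k+1$ parts, so $M(\sigma)$ covers it once. Two matchings of a part differ on a cycle, hence on an edge that is not glued. This gives injectivity. The second claim is immediate.

For the third, we show that every square lies in one part. Suppose a square uses an edge of a wire other than its ends. It is too short to traverse the wire. A path in the wire between the two vertices of one end is that end itself or has length at least three. So the square lies in the wire. All other squares lie in gadgets.

Now let a square be alternating for $M(\sigma)$. Its two matching edges lie in the matching of every part that contains them. Flipping the square in its own part therefore gives a state.
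\end{proof}

Our \emph{\textsc{and} gadget} is a single square. One edge is the port of weight two, and the two edges adjacent to it are the ports of weight one. An \emph{\textsc{or} gadget} is any gadget with ports $f_1,f_2,f_3$ and matchings $N_1,N_2,N_3$ such that:
\begin{enumerate}
\item[(O1)] whenever $\{i,j,k\}=\{1,2,3\}$, flips lead from $N_i$ to $N_j$ through matchings that all contain $f_k$, including $N_i$ and $N_j$;
\item[(O2)] no matching reachable from $N_1$ contains all three ports.
\end{enumerate}

\paragraph{Reduction.}
Given a machine, take a gadget for each vertex and a wire for each edge, with ends at distance at least four. A state of this network \emph{represents} a configuration if
\begin{itemize}
\item the matching of each wire contains the end at the head of its edge;
\item the matching of each \textsc{and} gadget contains the ports of all outgoing edges;
\item each \textsc{or} gadget carries some $N_i$ such that $f_i$ is the port of an incoming edge.
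\end{itemize}
Every configuration is represented by some state.

\begin{lemma}\label{lem:red}
If $\sigma$ and $\sigma'$ represent configurations $C$ and $C'$, then $M(\sigma)\sim M(\sigma')$ if and only if $C'$ can be reached from $C$.
\end{lemma}
\begin{proof}
Any two states that represent the same configuration are joined by flips. Indeed, an \textsc{and} gadget has a choice only when all its edges are incoming, and (O1) deals with \textsc{or} gadgets. Suppose two configurations differ in one edge $e$. Both endpoints of $e$ have enough incoming weight without $e$. We can thus choose gadget matchings that suit both configurations and contain both ports of $e$. The wire of $e$ is then free to move from one end to the other. This proves the ``if'' direction.

Conversely, by Lemma~\ref{lem:glue} a flip sequence from $M(\sigma)$ to $M(\sigma')$ comes from a sequence of states from $\sigma$ to $\sigma'$. In each state, direct every edge towards the end $e_0$ of its wire if the wire is in position $0$, and towards $e_m$ otherwise. If an edge is directed away from a vertex, its port lies in the matching of that vertex's gadget. A matching of a square contains no two adjacent edges, and \textsc{or} gadgets obey (O2). Hence every orientation obtained is a configuration. Each flip reverses at most one edge.
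\end{proof}

\subsection{Planar graphs}

Let $H$ consist of the cycle $(1,2,\dots,8)$ and an edge $ab$, where $a$ is joined to $1,2,3,4$ and $b$ is joined to $5,7,8,1$ (Figure~\ref{fig:H}). Its ports are $12$, $34$ and $67$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,minimum size=13pt,font=\small}]
\foreach \k in {1,...,8} \node (n\k) at ({135-45*\k}:1.7) {$\k$};
\node (a) at (0.55,0) {$a$}; \node (b) at (-0.55,0) {$b$};
\draw (n2)--(n3) (n4)--(n5)--(n6) (n7)--(n8)--(n1) (a)--(b);
\foreach \k in {1,2,3,4} \draw (a)--(n\k);
\foreach \k in {5,7,8,1} \draw (b)--(n\k);
\draw[line width=2.5pt] (n1)--(n2) (n3)--(n4) (n6)--(n7);
\end{tikzpicture}
\caption{The gadget $H$, with its ports in bold.}\label{fig:H}
\end{figure}

No matching of $H$ contains all three ports, since both $5$ and $8$ would have to be matched to $b$. Consider
\[
B_0=\{12,34,56,78,ab\},\quad B_1=\{18,2a,34,5b,67\},\quad B_2=\{12,3a,45,67,8b\}.
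\]
The flips $(1,2,a,b)$, $(1,b,7,8)$, $(b,7,6,5)$ lead from $B_0$ to $B_1$ and keep $34$. The flips $(a,2,3,4)$, $(a,4,5,b)$, $(a,b,8,1)$, $(1,a,3,2)$ lead from $B_1$ to $B_2$ and keep $67$. Thus $H$ behaves like the \emph{protected} \textsc{or} of Hearn and Demaine~\cite{HD}. Following their idea, we build a full \textsc{or} from protected ones.

Take two copies $H,H'$ and an \textsc{and} gadget $A$. Join $12$ to $1'2'$ by a \emph{middle} wire. Join $67$ and $6'7'$ to the two ports of weight one of $A$ by \emph{side} wires. The free ports are $f_1=34$, $f_2=3'4'$, and the third port $f_3$ of $A$.

\begin{lemma}
If the ends of each of its wires are at distance at least four, this network is an \textsc{or} gadget.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:glue} we may work with states. Define $N_1,N_2,N_3$ as follows. A wire is ``at'' a gadget if its matching contains the end glued there.
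\begin{center}
\begin{tabular}{c|ccccc}
 & $H$ & $H'$ & middle wire & side wires & $A$\\\hline
$N_1$ & $B_2$ & $B_1$ & at $H'$ & at $A$ & contains $f_3$\\
$N_2$ & $B_1$ & $B_2$ & at $H$ & at $A$ & contains $f_3$\\
$N_3$ & $B_0$ & $B_0$ & at $H$ & at $H$ and $H'$ & avoids $f_3$
\end{tabular}
\end{center}
To go from $N_1$ to $N_2$, move $H'$ to $B_2$, then the middle wire to $H$, and then $H$ to $B_1$. This keeps $f_3$. To go from $N_1$ to $N_3$, flip $A$ and move the side wires to $H$ and $H'$. Then move $H'$ to $B_0$, the middle wire to $H$, and $H$ to $B_0$. This keeps $f_2$. The passage from $N_2$ to $N_3$ is symmetric, because the middle wire moves freely in $N_3$. So (O1) holds.

Suppose a state contains $f_1,f_2,f_3$. Both side wires are then at $A$, so the matchings of $H$ and $H'$ contain $67$ and $6'7'$. Hence they avoid $12$ and $1'2'$. The middle wire must then contain both its ends, which is impossible. So (O2) holds.
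\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Apply the reduction to a machine from (F1). The network consists of squares and copies of $H$, joined according to a plane cubic graph in which each \textsc{or} vertex has become a triangle. All ports lie on the outer faces of these gadgets, and reflection gives either cyclic order.

Use zigzags with $m\in\{6,7\}$ as wires. Gluing an end adds one edge at the extreme spine vertex ($v_0$ or $v_{m+1}$) and two edges at the other vertex of the end. At a port $12$, put the extreme vertex on $1$. At a square, put it on the first vertex of each port in clockwise order. All degrees are then at most five.

These choices are compatible with planarity. A zigzag can be drawn as a band with the even spine vertices on one side and the odd ones on the other. So the parity of $m$ puts $v_0$ and $v_{m+1}$ on the same side or on opposite sides, as required. Every vertex and edge of the machine is replaced by a graph of constant size, so the bandwidth stays bounded. Lemma~\ref{lem:red} completes the proof.
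\end{proof}

\subsection{Regions with two floors}

We work in $\Z^2\times\{0,1\}$, with steps $\st E=-\st W=(1,0,0)$, $\st N=-\st S=(0,1,0)$ and $\st U=(0,0,1)$. We specify a zigzag by its spine, in which consecutive steps are orthogonal, and put $c_i=v_{i-1}-v_i+v_{i+1}$.

\paragraph{Staircases and ramps.}
A \emph{staircase} alternates two horizontal steps, say $\st{ENEN}\cdots$. It is an induced subgraph. On its spine $x-y$ takes two consecutive values, its \emph{track}. The floor and the track determine the staircase up to its length.

A \emph{ramp} is a vertical step between two staircases with the same heading. It changes the floor. The ramps $\cdots\st{EUE}\cdots$, $\cdots\st{EUN}\cdots$ and $\cdots\st{NUN}\cdots$ shift the track by $1$, $0$ and $-1$, and likewise for downward steps.

A ramp is also induced. To see this, put its vertical step at $x=y=0$. Apart from the ends of this step, one staircase lies in $x+y<0$ and the other in $x+y>0$. The two vertical squares add one vertex each, and these two vertices have no neighbors outside their squares.

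\paragraph{Tiles.}
The \textsc{and} tile is the square $\{0,1\}^2\times\{0\}$ with three zigzags attached. The \textsc{or} tile is the cube $\{0,1\}^3$ with three zigzags attached. Their spines start at the following points and take the following steps.
\begin{center}
\begin{tabular}{c|ll|ll}
zigzag & \multicolumn{2}{c|}{\textsc{and} tile} & \multicolumn{2}{c}{\textsc{or} tile}\\\hline
1 & $(1,0,0)$ & $\st{WSU\,SWSW}\cdots$ & $(0,0,0)$ & $\st{ESES}\cdots$\\
2 & $(1,0,0)$ & $\st{NEU\,ENEN}\cdots$ & $(0,0,1)$ & $\st{NWNW}\cdots$\\
3 & $(0,0,0)$ & $\st{NWNW}\cdots$ & $(1,1,0)$ & $\st{U\,NENE}\cdots$
\end{tabular}
\end{center}
In the \textsc{and} tile, zigzag~1 is attached to the port of weight two. Figure~\ref{fig:tiles} shows both tiles; outside it the zigzags move apart. The \textsc{and} tile induces no further edge. The \textsc{or} tile induces exactly one, between the vertex $c_2=(0,2,1)$ of zigzag~2 and the vertex $v_2=(1,2,1)$ of zigzag~3. Omitting zigzag~2 from the \textsc{and} tile leaves a single induced wire that turns by a right angle. We call it a \emph{bend}.

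\begin{figure}[ht]
\begin{verbatim}
               AND tile                        OR tile
        floor 0        floor 1          floor 0        floor 1
      3 3 . . . .    . . . . . 2      . . . . . .    2 2 . 3 3 3
      3 3 3 . . .    . . . . 2 2      . . . 3 . .    2 2 2 3 3 3
      3 3 # # 2 2    . . . 2 2 2      . . # # . .    2 2 # # 3 .
      . 3 # # 2 .    . . 1 . . .      . . # # 1 .    . 2 # # . .
      . . 1 1 . .    . 1 1 . . .      . . 1 1 1 1    . . . . . .
      . . 1 . . .    1 1 1 . . .      . . . 1 1 1    . . . . . .
\end{verbatim}
\caption{The tiles for $-2\le x,y\le3$. The square and the cube are marked \texttt{\#}, and the other vertices carry the number of their zigzag.}\label{fig:tiles}
\end{figure}

\begin{lemma}
The subgraph of the \textsc{or} tile induced by the cube and the first two squares of each zigzag is an \textsc{or} gadget. Its ports are the three edges $v_2v_3$.
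\end{lemma}
\begin{proof}
Let $g_i$ be the edge $v_0v_1$ of zigzag $i$. The cube with these three skew edges is the \textsc{or} gadget of~\cite{Bonamy}. Let $\{i,j,k\}=\{1,2,3\}$. The cube has a unique matching $P_i$ that contains $g_j$ and $g_k$. Both $P_i$ and $P_j$ are one flip away from the matching parallel to $g_k$.

In $N_i$, let the cube carry $P_i$, put the short zigzag $i$ in position $0$, and put the other two in position $2$. To reach $N_j$, move zigzag $j$ to position $0$, change $P_i$ to $P_j$ while keeping $g_k$, and move zigzag $i$ to position $2$. By the first two claims of Lemma~\ref{lem:glue}, this proves (O1).

Suppose a matching contains all three ports. It avoids the extra edge, which meets a port. In each zigzag it must then contain $c_2v_1$ and $c_1v_0$. This leaves no partner for $(0,1,0)$, so (O2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
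Take a machine from (F1). Place its vertices on a horizontal line so that all edges have bounded length, and route the edges along a bounded number of horizontal lines. Remove the crossings by (F2). This gives an equivalent instance with a plane grid drawing of bounded height. On a grid that is finer by a constant factor, redraw the edges as polygonal lines with slopes $\pm1$. Do this so that the edges leave each vertex in the directions of a rotated or reflected copy of its tile.

Magnify the drawing by a large constant. Put a tile at every vertex and a bend at every corner. Along each straight segment, two staircases now run towards each other. Their tracks differ by a bounded amount that does not depend on the magnification, so we can join them with a bounded number of well-separated ramps. Outside the tiles and bends, pieces that belong to different segments are not adjacent. The chosen points therefore induce exactly the network of Lemma~\ref{lem:red}, and they lie in a strip of constant width.
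\end{proof}

\section{Polynomial-time algorithms}

Call a graph \emph{tame} if both ends of every edge that lies in two triangles have degree at most four. Bipartite graphs and graphs of maximum degree four are tame, and so is every subgraph of a tame graph.

\begin{theorem}\label{thm:easy}
\PMR{} is solvable in polynomial time for
\begin{enumerate}
\item[(a)] tame planar graphs;
\item[(b)] induced subgraphs of $\Z^3$ of maximum degree at most four.
\end{enumerate}
For a yes-instance, a flip sequence can be found in polynomial time.
\end{theorem}

\subsection{Sparse families of squares}

Let $\cQ$ be a family of squares. An edge is \emph{private} if it lies in exactly one member of $\cQ$. The family is \emph{sparse} if every edge $e$ satisfies one of the following:
\begin{itemize}
\item $e$ lies in at most two members;
\item $e$ lies in exactly three members $L,R,F$, and there are private edges $f$ of $L$ and $g$ of $R$ that each share an end with $e$. We then call $e$ \emph{triple}.
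\end{itemize}
Subfamilies of sparse families are sparse. In the next proof, signed flip counts play the role of height functions~\cite{Thurston,Propp}. The underlying tractability of reconfiguration for $2$-CNF formulas and for two-variable inequalities with unit coefficients is due to~\cite{GKMP,KimuraSuzuki}.

\begin{lemma}\label{lem:sparse}
Given a sparse family $\cQ$, a matching $M$ and an edge set $D$, one can decide in polynomial time whether flips of members of $\cQ$ lead from $M$ to a matching that contains $D$. If so, such a sequence can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $e$ be triple. Only flips of $L$ and $R$ affect $f$ and $g$. Just before and just after such a flip, at most one of $f,g$ is in the matching. So if $M$ contains both, we may discard $L$ and $R$. Otherwise the two edges never appear together.

For $Q\in\cQ$, let $\alpha_Q$ be a vector that is alternately $+1$ and $-1$ on the edges of $Q$ and zero elsewhere. Let $\chi_M$ be the incidence vector of $M$, and for $y\in\Z^{\cQ}$ put
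\[
x(y)=\chi_M+\sum_{Q\in\cQ}y_Q\alpha_Q .
\]
Let $Y$ be the set of all $y$ such that $x=x(y)$ is nonnegative and $x_f+x_g\le1$ for every triple edge. For $y\in Y$, the vector $x(y)$ is a matching. Flip sequences from $M$ correspond to walks in $Y$ that start at $0$ and take unit steps. Call the points on such walks \emph{accessible}.

The set $Y$ is defined by inequalities in at most two variables each. This is clear except for $x_e\ge0$ with $e$ triple. Since one of $x_f,x_g$ is zero, that condition is equivalent to $x_e+x_f\ge0$ and $x_e+x_g\ge0$. In these two inequalities $y_L$ and $y_R$ cancel, respectively. The conditions $x_e=1$ for $e\in D$ have the same form: for a triple edge, use $x_f=x_g=0$ and $x_e+x_f+x_g=1$.

Restrict to the box $|y_Q|\le B$, and use the Boolean variables $[y_Q\ge j]$ and $[y_Q\le-j]$ for $1\le j\le B$. Their consistency, and every two-variable inequality, can be expressed by $2$-clauses. A unit step changes one variable. The all-false assignment satisfies the clauses for $Y$, so they have the forms $\neg p$, $\neg p\vee\neg q$ and $p\to q$ with $p\ne q$.

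A variable on a directed cycle of implications can never change. Conversely, a solution in which all such variables are false is reached by switching on its true variables in reverse topological order. Hence the points accessible within the box are the solutions of a $2$-CNF formula. Taking $B$ large, we also see that if $y$ is accessible and $z\in Y$ lies coordinatewise between $0$ and $y$, then $z$ is accessible.

It remains to show that $B=|\cQ|+2$ suffices; the lemma then follows by solving one $2$-SAT instance. Let $y$ have minimum $\ell_1$-norm among the accessible points that give a fixed matching. Suppose some $|y_Q|$ exceeds $B$. Then some $k\in\{3,\dots,B\}$ differs from every $|y_Q|$. Obtain $z$ by moving each coordinate with $|y_Q|>k$ one step towards zero.

Let $e$ be an edge of such a square $Q$. It is not private, as that would give $|y_Q|\le1$. It is not triple, as that would give $|y_L|,|y_R|\le1$ and $|y_F|\le3$. So $e$ lies in exactly one other member $Q'$, and
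\[
|y_Q\alpha_Q(e)+y_{Q'}\alpha_{Q'}(e)|\le1 .
\]
The two terms have opposite signs, and $|y_{Q'}|\ge k$, hence $|y_{Q'}|>k$. Therefore $x(z)=x(y)$. Since $z$ is accessible, this contradicts the choice of $y$.
\end{proof}

\subsection{Planar graphs}

A \emph{wheel} is a square together with a vertex adjacent to its four vertices. A \emph{strip} consists of distinct vertices $v_0,\dots,v_5$ such that $v_iv_j$ is an edge whenever $1\le|i-j|\le2$. A tame plane graph is \emph{clean} if it has no $K_4$, wheel or strip as a subgraph.

\begin{lemma}[$\ast$]\label{lem:clean}
It suffices to prove Theorem~\ref{thm:easy}(a) for clean graphs.
\end{lemma}

Let $G$ be clean. A square is \emph{separating} if there are vertices on both sides of it, and \emph{empty} otherwise. An empty square bounds a face or the union of two triangular faces.

\begin{lemma}\label{lem:empty}
The empty squares of $G$ form a sparse family.
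\end{lemma}
\begin{proof}
Suppose $uv$ lies in at least three empty squares. The empty sides of two of them contain the same face at $uv$. This face is a triangle $uvw$, and the two squares are $L=(u,v,w,a)$ and $R=(u,v,b,w)$, where $uwa$ and $vwb$ are faces. Since $G$ is clean, $a\ne b$, none of $av,ub,ab$ is an edge, and $u,v,w$ have degree at most four.

We claim that the other faces at $wb$, $vb$ and $uv$ are not triangles. At $wb$, the third vertex would be $a$ or $u$, and neither is adjacent to $b$. At $vb$, a third vertex $x$ would give the strip $a,u,w,v,b,x$. Suppose the other face at $uv$ is a triangle $uvx$. The third empty square through $uv$ then needs a second triangular face at $ux$, say. Its third vertex is $a$ or $w$, which gives a wheel or a $K_4$.

By the claim, $uv$ lies in exactly three empty squares and $vw$ lies only in $L$. By symmetry, $uw$ lies only in $R$.
\end{proof}

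We next split $G$ along a separating square $C$ that is alternating for a matching $M$. Let $I_1,I_2$ be the vertex sets on its two sides, and put $G_j=G[I_j\cup V(C)]$. Both $|I_j|$ are even. For a matching $N$, let $S_j(N)$ be the set of vertices of $C$ that are matched into $I_j$; its size is even. Call $N$ \emph{crossed} if $S_1(N)$ and $S_2(N)$ are the two pairs of opposite vertices of $C$.

For an uncrossed $N$, the \emph{projection} $N^j$ consists of the edges of $N$ that meet $I_j$ and a matching of $G[V(C)\setminus S_j(N)]$. The latter exists, since if this set is an opposite pair then it is an edge of $N$. So $N^j$ is a matching of $G_j$, unique up to flipping $C$. If $S_2(N)=\emptyset$, the restriction of $N$ to $G_1$ is a projection, and any flip sequence from it can be carried out in $G$. The same holds with the sides exchanged.

A square $(p,i,q,o)$ \emph{straddles} $C$ if $i\in I_1$, $o\in I_2$, and $pq$ is an edge of $C$. By tameness, $p$ and $q$ then have no neighbors besides $i$, $o$ and their two neighbors along $C$.

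\begin{lemma}\label{lem:proj}
If $N\sim M$ is uncrossed, then $N^j\sim M^j$ in $G_j$ for $j=1,2$. Every crossed matching reachable from $M$ arises from a reachable uncrossed one by flipping a straddling square.
\end{lemma}
\begin{proof}
First consider a flip of a square $Q$ between two uncrossed matchings. By symmetry we only treat the projections to $G_1$.
\begin{itemize}
\item If $Q$ misses $I_1$, the projection is unchanged.
\item If $Q$ meets $I_1$ but not $I_2$, then $S_2$ is unchanged. If $G[S_2]$ has a matching, add it to both restrictions to $G_1$. This gives projections that differ on $Q$. Otherwise $S_2$ is an opposite pair, and the other pair is an edge of both matchings. Then $Q$ lies in $I_1$, and again the projections differ on $Q$.
\item If $Q$ meets both sides, it has the form $(p,i,q,o)$ with $i\in I_1$ and $o\in I_2$. The flip changes $(S_1,S_2)$ from $(\{p,r\},\{q,s\})$ to $(\{q,r\},\{p,s\})$, say. Both matchings are uncrossed, so $p$ and $q$ are opposite on $C$. The projections differ on $(p,i,q,s)$.
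\end{itemize}

We record an observation. A flip that makes an empty $S_j$ nonempty replaces an edge within $V(C)$ and an edge within $I_j$ by two edges between these sets.

Now suppose a flip of $Q$ takes a reachable uncrossed $N$ to a crossed matching. We claim that $Q$ straddles $C$. If $Q$ meets both sides, this follows from the way $(S_1,S_2)$ changes. Otherwise $Q$ lies in $G_1$, say. Then $S_2(N)$ is an opposite pair $\{a,c\}$, the other pair $bd$ is an edge of $N$, and the flip matches $b$ and $d$ into $I_1$. By tameness, $b$ and $d$ have no neighbors in $I_2$. Since $S_2(M)=\emptyset$, the observation shows that $ac$ is an edge. This gives a $K_4$, and the claim follows.

So let $Q=(p,i,q,o)$ and $C=(p,q,s,r)$. The crossed matching contains $qi$ and $po$, matches $r$ into $I_1$, and matches $s$ into $I_2$. In any matching with these properties, the only alternating square through $p$ or $q$ is $Q$. Every other flip commutes with $Q$, and it preserves these properties unless its square is a straddling square $Q'=(r,i',s,o')$. By postponing the flip of $Q$ we obtain the second statement. We may also assume that $Q$ is followed at once by $Q$, in which case the two flips cancel, or by $Q'$.

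In the latter case, $i$ and $i'$ are the only vertices of $I_1$ with neighbors on $C$. By the observation they are adjacent. The two flips change $\{pi,ri',qs\}$ to $\{qi,si',pr\}$ in the projection. Flipping $(p,i,i',r)$ and then $(q,i,i',s)$ in $G_1$ has the same effect.
\end{proof}

\begin{lemma}\label{lem:reach}
Given a clean graph $G$ and a matching $M$, one can compute in polynomial time all edges reachable from $M$, each with a flip sequence that reaches it.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sparse} and~\ref{lem:empty}, we can test whether flips of empty squares can make some separating square alternating. If not, every flip sequence from $M$ uses only empty squares, and Lemma~\ref{lem:sparse} finds the reachable edges. Otherwise perform these flips, so that a separating square $C$ is alternating for $M$, and recurse on $(G_1,M^1)$ and $(G_2,M^2)$.

Every edge found in this way is reachable in $G$. Conversely, let $e$ lie in a reachable uncrossed matching $N$. Then $e$ lies in a projection of $N$: either $e$ meets some $I_j$, or one of $S_1(N),S_2(N)$ is empty. So $e$ is found, by Lemma~\ref{lem:proj}. By the same lemma, the only other candidates are the edges $qi,po$ of a straddling square $(p,i,q,o)$ such that $pi$ is reachable in $G_1$ and $qo$ is reachable in $G_2$. We show that these edges are indeed reachable.

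Write $C=(p,q,s,r)$. If both $si$ and $ro$ were edges, then $s,i,q,p,o,r$ would be a strip. By symmetry assume that $si$ is not an edge. Follow the sequence in $G_1$ and stop just before $pi$ first appears. The next flip must have the form $(p,r,x,i)$ with $x\in I_1$. So $pr$ and $xi$ are in the matching. This forces $qs$, and $C$ is alternating. Now run the sequence in $G_2$ that reaches $qo$, first flipping $C$ if necessary. At its end $p$ must be matched to $r$. Flipping $(p,r,x,i)$ and then $(p,i,q,o)$ creates $qi$ and $po$.

We have $|V(G)|-4=(|V(G_1)|-4)+(|V(G_2)|-4)$ with both terms positive, so there are linearly many recursive calls. Each output sequence consists of polynomially many flips and at most one sequence from each of the two calls. The running time is therefore polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}(a)]
Let $G$ be clean. If flips of empty squares from $\Ms$ make no separating square alternating, apply Lemma~\ref{lem:sparse} with $D=\Mt$. Otherwise we find $M\sim\Ms$ with an alternating separating square $C$. Fix an edge of $C$. If it is not reachable from $\Mt$, answer no. If it is, Lemma~\ref{lem:reach} gives a matching $N\sim\Mt$ that contains it. One of the two sets $S_j(N)$ is then empty, say $S_2(N)$.

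We claim that $M\sim N$ if and only if $M^j\sim N^j$ for $j=1,2$. Lemma~\ref{lem:proj} gives necessity. For sufficiency, first carry out the sequence in $G_2$. Since $S_2(N)=\emptyset$, the square $C$ is then alternating again, and we can carry out the sequence in $G_1$. We recurse on $G_1$ and $G_2$. As before, there are linearly many calls.
\end{proof}

\subsection{Three-dimensional grids}

\begin{proof}[Proof of Theorem~\ref{thm:easy}(b)]
While some edge of $\Ms$ lies in no square, delete its ends, or answer no if it is not in $\Mt$. Afterwards, an edge in no square is not reachable from $\Ms$. We shall discard squares until the remaining family is sparse.

By the degree bound, two unit cubes of $G$ that meet share a face, and no cube shares two adjacent faces with other cubes. The cubes therefore form vertex-disjoint \emph{stacks}, which are maximal $2\times2\times m$ boxes of vertices with $m\ge2$. Let $T$ be a stack. Each vertex of $T$ is on at most one edge that leaves $T$, and vertices of inner layers are on none. A square that meets $T$ without lying in it contains one edge of $T$ and two parallel leaving edges. These squares link the leaving edges into \emph{bundles}. By maximality a bundle has at most three edges, and a bundle of three edges stands on a unit face of $T$.

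The parity of the number of matching edges in a bundle is invariant under flips. If it differs for $\Ms$ and $\Mt$, answer no. Otherwise call the bundle even or odd accordingly.

In both $\Ms$ and $\Mt$, flip away any two matching edges of an even bundle that lie in a common square. This creates no leaving edge of any stack. Suppose a sequence between the resulting matchings creates two edges of an even bundle. They must be removed again, and only the same square can remove them, so these two flips cancel. We may thus discard the squares of even bundles. We also discard the square of each odd bundle of size two, which is never alternating.

If $T$ has no odd bundle of size three, every remaining square lies in $T$ or is disjoint from it. The vertices matched within $T$ then form an independent instance, and we answer no if this set differs for $\Ms$ and $\Mt$. The instance is planar and bipartite, so part~(a) solves it. If it is a yes-instance, we perform its flips and discard the squares of $T$.

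Otherwise, discard the face of $T$ under each odd bundle of size three, which is never alternating. If $m\ge3$, such a face is an end layer. Its fourth vertex is matched within $T$, because a leaving edge at that vertex would lie in no square. So an odd number of matching edges joins any two consecutive layers, and we may discard the inner layers too. Each edge of $T$ lies in two boundary squares of $T$. If it also lies in a remaining square outside $T$, then one of these two has been discarded. Hence it lies in at most two remaining squares.

Finally, consider an edge $uv$ in no stack. It lies in at most three squares. Suppose it lies in three, say with $v=u+\st U$ and squares in the directions $\st E,\st W,\st N$. Then $u$ and $v$ have no further edges. The edge from $u$ to $u+\st E$ lies in a second square only if $u+\st E+\st N$ is a vertex of $G$, and likewise for $v$. These two points are not both present, since $uv$ lies in no cube. So the square in direction $\st E$ has a private edge adjacent to $uv$, and the same holds for $\st W$.

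The remaining family is therefore sparse, and Lemma~\ref{lem:sparse} with $D=\Mt$ completes the proof.
\end{proof}

\section{Conclusion}

We have determined the complexity of \PMR{} for every degree bound on planar graphs, on bipartite planar graphs, and on induced subgraphs of $\Z^3$.

For arbitrary graphs, maximum degree four remains open, and it is the only open value. Indeed, if an edge of a graph of maximum degree three lies in three squares, then its ends and their neighbors induce $K_{3,3}$ or $K_{3,3}$ minus an edge. No square leaves this subgraph, so it can be treated separately, and Lemma~\ref{lem:sparse} handles the rest. Since our two-floor regions have many holes, we also ask whether the problem stays hard for simply connected regions.

\appendix
\section{Proof of Lemma~\ref{lem:clean}}

We give rules that either solve the instance or pass to edge-disjoint proper subgraphs. Hence only polynomially many rules are applied. Each rule also translates flip sequences back to $G$.

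Suppose the edges of $G$ can be split into two nonempty sets so that no square has edges in both. The set of vertices covered by the matching edges of each part is then invariant. We either answer no or obtain two independent instances. So assume that there is no such split. Assume also that $G$ has at least nine vertices, since smaller instances are solved by brute force. In particular, $G$ is connected and has no bridge.

We delete edges in two ways. First, edges known not to be reachable from $\Ms$ are deleted, and the answer is no if $\Mt$ uses one. Second, let $e$ be an edge. Suppose that to each matching $M$ reachable from $\Ms$ or $\Mt$ we assign a matching $\rho(M)\sim M$ that avoids $e$, with $\rho(M)=M$ if $e\notin M$. Suppose also that $\rho(M)\sim\rho(M')$ in $G-e$ whenever $M$ and $M'$ differ by a flip. Then the instance is equivalent to $(G-e,\rho(\Ms),\rho(\Mt))$, and we call $e$ \emph{removable}.

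\paragraph{Case 1: $G$ contains a $K_4$.}
Let $W$ be its vertex set. Each vertex of $W$ has at most one neighbor outside $W$. Let $S(M)$ be the set of outside vertices matched into $W$; it has size $0$, $2$ or $4$. The graph $G[S(M)]$ has maximum degree at most one. Otherwise four edges leave $W$, and three of them go to the same component of $G-W$. The fourth then either gives a $K_5$ minor or is a bridge.

Let $M^\circ$ consist of the edges of $M$ that miss $W$ and the edges of $G[S(M)]$. This is a possibly non-perfect matching of $G-W$. A square that meets $W$ either has at least three vertices in $W$, or has the form $(a,b,y,x)$ with $a,b\in W$ and $x,y\notin W$. Flipping it does not change $M^\circ$. Every other flip is a flip of $M^\circ$. So $\Ms\sim\Mt$ implies that $\Ms^\circ$ and $\Mt^\circ$ cover the same set $U$ and that $\Ms^\circ\sim\Mt^\circ$ in $G[U]$.

The converse also holds. Flips of the form $(a,b,y,x)$ turn $M$ into a matching that contains $M^\circ$ and matches all other outside vertices into $W$. Each of these vertices can be moved to any of its neighbors in $W$ by one flip, without disturbing the others. If there are none, we use that the three matchings of $K_4$ are pairwise one flip apart. We therefore pass to $G[U]$.

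\paragraph{Case 2: $G$ contains a wheel but no $K_4$.}
Let $w$ be its center and $(r_0,r_1,r_2,r_3)$ its rim. The rim has no chord, $w$ has no other neighbor, and each $r_i$ has at most one neighbor outside the wheel. An \emph{ear} of a rim edge is a common neighbor of its ends other than $w$. A flip can move the partner of $w$ along a rim edge only if that edge has an ear.

If there is no ear, two edges at $w$ are not reachable, and we delete them. So let $p$ be an ear of $r_0r_1$.

Suppose $p$ is adjacent to $r_2$ or $r_3$, say to $r_2$. By tameness $p$ has degree at most four. Among the six vertices, only $p$ and $r_3$ can have a further neighbor. Each has at most one, and none if $p$ and $r_3$ are adjacent. So a square can leave the six vertices only through a common neighbor of $p$ and $r_3$, and it then has its other three vertices among the six. As there is no split, $G$ has at most seven vertices, a contradiction.

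Suppose next that $r_2r_3$ has an ear $q$. The only outside neighbors of the wheel are $p$ and $q$, and by parity exactly one of them is matched into the wheel. No flip changes which one, because in a flip each removed edge meets each added edge. So two edges are not reachable, and we delete them.

In the remaining case, consider $e=r_0r_1$. It lies in $(w,r_0,r_1,r_2)$, in $(w,r_3,r_0,r_1)$, and in the rim, which is never alternating. It lies in no other square. If $e\in M$, then $w$ is matched to $r_2$ or $r_3$, so exactly one flip removes $e$. Let $\rho(M)$ be its result. Since $r_2r_3$ has no ear, every other flip of $M$ avoids $w$ and commutes with this one. Thus $e$ is removable.

\paragraph{Case 3: $G$ contains a strip but no $K_4$ or wheel.}
In a strip $v_0,\dots,v_5$, vertices whose indices differ by three or four are not adjacent. By tameness, $v_2$ and $v_3$ have no neighbors outside the strip, and $v_4$ has at most one, which we call $s$.

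Suppose that in some strip $v_2$ is the only common neighbor of $v_0$ and $v_1$. Every square through $e=v_1v_2$ then has the form $(v_1,v_2,v_4,x)$. A matching $M$ that contains $e$ has one of two types:
\begin{center}
type A: $v_3v_4\in M$; \qquad type B: $v_3v_5,\,v_4s\in M$.
\end{center}
The only possible flip that keeps $e$ and involves $v_3$ or $v_4$ is on $P=(v_3,v_4,s,v_5)$, and it exchanges the two types.

If $\Ms$ or $\Mt$ has type B and $s$ is adjacent to neither $v_1$ nor $v_5$, then $e$ can never be removed from it. We delete $v_1$ and $v_2$, or answer no if the other matching avoids $e$. Otherwise no matching of this kind is reachable from $\Ms$ or $\Mt$, and we define $\rho$ as follows.
\begin{itemize}
\item For type A, flip $(v_1,v_2,v_4,v_3)$.
\item For type B with $s$ adjacent to $v_1$, flip $(v_1,v_2,v_4,s)$.
\item For type B with $s$ not adjacent to $v_1$, flip $P$ and proceed as for type A.
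\end{itemize}
A flip that removes $e$ from $M$ gives $\rho(M)$. Flips that avoid $v_1,\dots,v_4$ commute with $\rho$. Two matchings that contain $e$ and differ on $P$ have images that are equal or differ on $(v_1,v_3,v_5,s)$. So $e$ is removable.

Otherwise every strip extends in both directions. We obtain a sequence $(v_i)_{i\in\Z}$ in which any six consecutive vertices form a strip. The neighbors of $v_i$ are exactly $v_{i-2},v_{i-1},v_{i+1},v_{i+2}$, and they induce a path in this order. Hence the vertex $v_i$ determines the pair $\{v_{i-1},v_{i+1}\}$. Since $G$ is connected, the sequence runs around a Hamilton cycle, and the edges of $G$ join the vertices at distance one or two on that cycle. As the cycle has length at least nine, the only squares are $(v_i,v_{i+1},v_{i+3},v_{i+2})$. Every edge lies in two of them, so Lemma~\ref{lem:sparse} solves the instance.

If none of the three cases applies, $G$ is clean. \qed

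\end{document}
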